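\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}\newcommand{\sO}{\mathscr O}
\newcommand{\ux}{\underline x}\newcommand{\by}{\mathbf y}
\newcommand{\adeg}{\widehat{\deg}}\newcommand{\hE}{\widehat{\mathcal E}^\vee}
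\DeclareMathOperator{\Herm}{Herm}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Den}{Den}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\GL}{GL}

\title{A short proof of co-rank 1 arithmetic Siegel--Weil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chen's arithmetic Siegel--Weil formula for special
$1$-cycles on exotic smooth unitary Shimura varieties, in all dimensions and
with all constants. Like the original proof, it starts from the Kudla--Rapoport
identities for $0$-cycles. Heights of $1$-cycles are obtained from these
identities by functoriality of the Grothendieck--Messing obstruction, so the
components of the cycles never have to be determined. The Archimedean identity
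is reduced to one Gaussian integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the four papers \cite{C1,C2,C3,C4}, Chen proved the arithmetic Siegel--Weil
formula for Fourier coefficients of co-rank $1$. We give a second proof, which
replaces the arguments of all four. The statement, the definitions, and the plan
of degenerating a $0$-cycle are Chen's. None of the results of those papers is
used.

\subsection{Eisenstein series}

Let $F\subset\C$ be an imaginary quadratic field, with ring of integers $\cO$,
odd discriminant $\Delta$, character $\eta$, class number $h_F$, and $w_F$ roots
of unity. Even powers of $\eta$ mean the trivial character of conductor $1$.
Throughout,
\[
n\equiv2\pmod 4,\qquad m=n-1.
\]
For $r\in\{m,n\}$ put $s_0=(n-r)/2$, $\beta=s-s_0$, $\alpha=\beta+n$, and
$\Gamma_r(\alpha)=(2\pi)^{r(r-1)/2}\prod_{j=0}^{r-1}\Gamma(\alpha-j)$. The
normalized Siegel Eisenstein series of weight $n$ on $U(r,r)$ is
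\begin{align*}
E^*(z,s)&=\Lambda_r(s)\sum
\frac{\det(y)^{\beta}}{\det(cz+d)^n\,|\det(cz+d)|^{2\beta}}
=\sum_{T\in\Herm_r(\Q)}E_T^*(y,s)\,e^{2\pi i\tr Tz},\\
\Lambda_r(s)&=\frac{\Gamma_r(\alpha)}{(-2\pi i)^{nr}\pi^{r\beta}}\,
|\Delta|^{r(r-1)/4+\lfloor r/2\rfloor(s+s_0)}\prod_{j=0}^{r-1}L(2s+r-j,\eta^j).
\end{align*}
Here $z=x+iy$ is in Hermitian upper half-space, and the first sum is over
$SU(r,r)(\Z)$ modulo its Siegel parabolic. Cancelling common factors gives
\begin{equation}\label{eq:c}
c(s):=\frac{\Lambda_n(s)}{\Lambda_m(s+\frac12)}
=-\tfrac12\pi^{-s-1}|\Delta|^{s+1/2}\,\Gamma(s+1)L(2s+1,\eta),
\end{equation}
so $c(0)=-h_F/w_F$ by the class number formula.

\subsection{Arithmetic Siegel--Weil}

Let $\cM\to\operatorname{Spec}\cO$ be the exotic smooth model \cite[\S6]{RSZ} of
signature $(n-1,1)$. It carries a metrized dual tautological bundle $\hE$ and
the Kudla--Rapoport cycles $\cZ(T)$. Their arithmetic degrees, without boundary
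contributions, are recalled in Section~\ref{sec:setup}.

\begin{thmA}[{Chen \cite[Theorem A]{C4}}]
Suppose that $2$ splits in $F$.
\begin{enumerate}
\item If $T\in\Herm_n(\Q)$ has rank $n-1$ and $y\in\Herm_n(\R)_{>0}$, then
\[
\adeg\,[\widehat\cZ(T)]=\frac{h_F}{w_F}\,\frac{d}{ds}\Big|_{s=0}E_T^*(y,s).
\]
\item If $T^\flat\in\Herm_{n-1}(\Q)$ is nonsingular and
$y^\flat\in\Herm_{n-1}(\R)_{>0}$, then
\[
\adeg\big([\widehat\cZ(T^\flat)]\cdot\widehat c_1(\hE)\big)
=2\frac{h_F}{w_F}\,\frac{d}{ds}\Big|_{s=0}
\Big(c(s)\,E^*_{T^\flat}(y^\flat,s+\tfrac12)\Big).
\]
\end{enumerate}
\end{thmA}

The original proof rests on three local theorems for nonsingular $n\times n$
matrices: those of Li--Zhang \cite{LZ} at inert primes, of Li--Liu \cite{LL} at
ramified primes, and of Liu \cite{Liu} at infinity. We use the first two
(Theorem~\ref{thm:KR}) and do not need the third. Our other inputs are standard
formulas for Siegel series and confluent hypergeometric functions, Gross's
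theorem on the canonical lifting, and the Chowla--Selberg formula. Each is stated
where it is used. We do not treat the secondary results of \cite{C4}, such as its
Theorem~B.

\subsection{Sketch}\label{ssec:sketch}

We attach three objects to $(T,y)$ as in Theorem A(1).
\begin{itemize}
\item $L^\flat=\cO^n/(\cO^n\cap\ker T)$ is a nondegenerate Hermitian lattice of
rank $m$ under the form $T$. It need not be free.
\item Give $\C^n$ the metric $v^*y^{-1}v$, and choose an orthonormal basis of the
quotient $L^\flat_\R$. Then $T_\infty$ is the matrix of the form $T$ in this basis.
\item Write $\cO^n\cap\ker T=\mathfrak av$ with $\mathfrak a$ a fractional ideal.
Then $\by=(N\mathfrak a\cdot v^*y^{-1}v)^{-1}$.
\end{itemize}
With the local Whittaker functions of Section~\ref{sec:local}, put
\begin{equation}\label{eq:f}
f_p(s)=W_{L^\flat_p}(s+\tfrac12),\qquad f_\infty(s)=W_{T_\infty}(s+\tfrac12),
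\qquad \mu=2\frac{h_F^2}{w_F^2}\prod_pf_p(0).
\end{equation}
We express both sides of Theorem A in terms of these quantities.

The main step concerns heights at a nonsplit prime $p$. At a characteristic zero
point of $\cZ(T)$, the universal abelian variety contains a CM elliptic curve
$j\colon B\to A$ orthogonal to $L^\flat$. The height of the point differs from a
CM height by the cokernel of $\Lie(j)$ and a polarization degree. A special
homomorphism $x\perp L^\flat$ in characteristic $p$ factors through $j$ up to
isogeny, and so does its Grothendieck--Messing obstruction. For $x$ small, the
intersection number with the divisor $\cZ(x)$ therefore measures the same
cokernel (Lemma~\ref{lem:key}). This replaces the decomposition into
quasi-canonical liftings in \cite{C1} and the study of minimal isogenies in
\cite{C3}.

At a split prime $\Lie(j)$ has no cokernel, and only a count of lattices remains.
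At infinity the two sides satisfy the same first order differential equation.
On the analytic side, the singular coefficient is a sum of two terms, and the
functional equation determines the harder one from the easier one. Thus no
intertwining operator or Weil index is computed. Working with $L^\flat$ and $\by$
also avoids arguing modulo logarithms of primes.

Several ideas come from earlier work. Letting $x\to0$ in the Kudla--Rapoport
identity, and comparing heights with a CM height, is the method of \cite{C1,C3};
formulas \eqref{eq:nonsplitW} and \eqref{eq:compare} are forms of Chen's limit
formulas. Chen--Zhu \cite{CZ}, on the product of two modular curves, observed that
the ratio of height to degree can be found without counting the pieces of the
$p$-adic uniformization. Differentiating under scaling at infinity is the strategy
of Garcia--Sankaran \cite{GS}. Lemma~\ref{lem:rec} is a Hermitian form of
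Katsurada's recursion \cite{Kat}; compare \cite[\S3]{LZ}. The vertical case of
Lemma~\ref{lem:key} is the adjunction formula, as in \cite{BHY}.

\subsection{Outline}

Part 1 computes $E_T^*(y,s)$ in terms of the $f_v$. Part 2 recalls the arithmetic
degree (Section~\ref{sec:setup}) and interprets $\mu$ (Section~\ref{sec:geom}),
$f_\infty'(0)$ (Section~\ref{sec:arch}), and $f_p'(0)$
(Section~\ref{sec:heights}). Theorem A is proved in Section~\ref{sec:main}.

\part{Eisenstein series}

\section{Local Whittaker functions}\label{sec:local}

\subsection{Non-Archimedean}

Fix a prime $p$, with ramification index $e$ in $F$. Put $\cO_p=\cO\otimes\Z_p$
and $\mathfrak d=\sqrt\Delta\,\cO_p$. The dual of a nondegenerate Hermitian
$\cO_p$-lattice $M$ of rank $r$ is $M^*=\{x:(x,M)\subset\mathfrak d^{-1}\}$. We
call $M$ \emph{integral} if $M\subset M^*$ and \emph{self-dual} if $M=M^*$. For
integral $M$, let $t(M)$ be the minimal number of generators of $M^*/M$. Put
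\[
v(M)=v_p(\Delta^{\lfloor r/2\rfloor}\det M),\qquad
\varepsilon(M)=\eta_p\big((-1)^{r(r-1)/2}\det M\big).
\]
For $L$ of rank $r\in\{m,n\}$ define
\begin{equation}\label{eq:CY}
\Den(s,L)=\sum_{L\subset M\subset M^*}|M/L|^{-2s}
\prod_{i=0}^{t(M)-1}\big(1-\eta^{r+i}(p)\,p^{i-2s}\big),\qquad
W_L(s)=p^{v(L)(s+s_0)}\Den(s,L).
\end{equation}
The Siegel series $b_p(L,\sigma)$ is the polynomial in $p^{-\sigma}$ whose value
at a large even integer $\sigma$ is the density of representations of $L$ by the
self-dual lattice of rank $\sigma$. We use two known facts about it:
\begin{gather}
b_p(L,2s+r)=\Den(s,L)\prod_{j=0}^{r-1}L_p(2s+r-j,\eta^j)^{-1},\label{eq:siegel}\\
W_L(-s)=\varepsilon(L)^{r-1}W_L(s).\label{eq:FE}
\end{gather}
The first is the Cho--Yamauchi formula; see \cite[Theorem 3.5.1]{LZ} for inert
$p$, \cite[\S2]{FYZ} for inert and split $p$, and \cite[Lemma 2.15]{LL} for
ramified $p$. The second is in \cite[\S\S2--3]{Ik}.

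\begin{lemma}\label{lem:rec}
Let $L^\flat$ be integral of rank $m$ and put $f(s)=W_{L^\flat}(s+\frac12)$. Let
$L=L^\flat\oplus\cO_px$ be an orthogonal sum, with $b=v_p((x,x))$ large, and put
$a=b+v_p(\Delta)$. Then
\[
W_L(s)=p^{as}L_p(2s,\eta)f(-s)+\varepsilon(L)\,p^{-as}L_p(-2s,\eta)f(s).
\]
In particular,
\begin{align}
W_L(0)\log p&=(b+1)f(0)\log p-f'(0)&&\text{if $p$ splits},\label{eq:splitW}\\
W_L'(0)/e&=(b+1)f(0)\log p-f'(0)&&\text{if $\varepsilon(L)=-1$}.\label{eq:nonsplitW}
\end{align}
\end{lemma}

\begin{proof}
Consider the terms $M$ of $\Den(s,L)$ with $M\cap F_px=\cO_px$. Such an $M$ is
given by its projection $M^\flat$ to $L^\flat\otimes F_p$, which lies between
$L^\flat$ and $L^{\flat*}$, together with one of the $|M^\flat/L^\flat|$
homomorphisms $M^\flat/L^\flat\to F_px/\cO_px$. These homomorphisms have bounded
denominators. So for large $b$, in suitable bases, the Gram matrix of $M$ is
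congruent modulo $p$ to that of $M^\flat$ bordered by zeros. Hence $M$ is integral
exactly when $M^\flat$ is, and then $t(M)=t(M^\flat)+1$. Also
$|M/L|=|M^\flat/L^\flat|$. The terms in question therefore sum to
$(1-p^{-2s})\Den(s-\frac12,L^\flat)$.

Let $x$ vary in a fixed line, so that $\Den(s,L)$ is a function of $b$. Replacing
$\cO_px$ by $\mathfrak p^{-1}x$ defines a shift $S_{\mathfrak p}$, which lowers $b$
by $v_p(N\mathfrak p)$. By inclusion--exclusion,
\[
\prod_{\mathfrak p\mid p}\big(1-N\mathfrak p^{-2s}S_{\mathfrak p}\big)\Den(s,L)
=(1-p^{-2s})\Den(s-\tfrac12,L^\flat).
\]
Fix a real $s\ne0$. This recursion has the constant solution
$L_p(2s,\eta)\Den(s-\frac12,L^\flat)$. Its homogeneous solutions are $p^{-2bs}$
times polynomials in $b$. Since $v(L)=v(L^\flat)+a$ and $W_{L^\flat}$ is even,
\[
W_L(s)=p^{as}L_p(2s,\eta)f(-s)+p^{-as}Q_s(a)
\]
for a polynomial $Q_s$. The functions $a^jp^{\pm as}$ of $a$ are linearly
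independent, so \eqref{eq:FE} forces $Q_s=\varepsilon(L)L_p(-2s,\eta)f(s)$. The
last two formulas follow by expanding at $s=0$.
\end{proof}

\subsection{Archimedean}

Give $\Herm_r(\R)$ the self-dual measure for the Fourier transform
$\cF\phi(T)=\int\phi(b)e^{-2\pi i\tr Tb}\,db$. Write $Z=1-ib$. The gamma integral
says that
\begin{equation}\label{eq:gamma}
C_r(\alpha)\,\cF[\det Z^{-\alpha}](T)
=\mathbf 1_{T>0}\,\det(T)^{\alpha-r}e^{-2\pi\tr T},
\qquad C_r(\alpha)=(2\pi)^{-r\alpha}\Gamma_r(\alpha).
\end{equation}
For nonsingular $T\in\Herm_r(\R)$ and $\operatorname{Re}s\gg0$ define
\begin{equation}\label{eq:Winf}
W_T(s)=C_r(\alpha)\,|\det T|^{r-\alpha}
\int e^{2\pi\tr TZ}\det(Z)^{-\alpha}\det(1-Z/2)^{-\beta}\,db.
\end{equation}
The integral continues to an entire function of $s$, locally bounded in $(T,s)$
\cite[Theorem 4.2]{Sh82}, and hence continuous in $T$. If $T>0$, convolving two
copies of \eqref{eq:gamma} gives
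\[
W_T(s)=\Gamma_r(\beta)^{-1}\int_{h>0}e^{-\tr h}
\det\big(1+(4\pi T)^{-1}h\big)^{\alpha-r}\det(h)^{\beta-r}\,dh.
\]
This is Shimura's function $\omega(4\pi T;\alpha,\beta)$, which is invariant under
$(\alpha,\beta)\mapsto(r-\beta,r-\alpha)$ \cite[Theorem 3.1]{Sh82}. Thus $W_T$ is
even in $s$ when $T>0$.

\begin{lemma}\label{lem:archW}
Take $r=m$ and put $G(T)=W_T'(\frac12)$. Then $W_T(\frac12)=\mathbf 1_{T>0}$. As
distributions on $\{\det T\neq0\}$, we have $G(tT)\to0$ for $t\to\infty$, and
\[
|\det T|\,e^{-2\pi\tr T}\,\frac{d}{dt}\Big|_{t=1}G(tT)
=-C_m(n)\,\cF\big[\det(Z)^{-n}\tr\big(Z(2-Z)^{-1}\big)\big](T).
\]
\end{lemma}

\begin{proof}
Let $t\geq3/4$. In \eqref{eq:Winf} for $tT$, move the contour to
$\operatorname{Re}Z=1/t$ and then rescale $Z$. This gives
\[
|\det T|^{1+s}e^{-2\pi\tr T}\,W_{tT}(s+\tfrac12)
=C_m(n+s)\,\cF\big[\det(Z)^{-n-s}\det(1-Z/2t)^{-s}\big](T).
\]
The bracket is holomorphic in $s$. It has polynomial growth in $b$, uniformly in
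$t$ and locally uniformly in $s$. So the identity holds for distributions when
$\operatorname{Re}s>-1$. By \eqref{eq:gamma}, $W_{tT}(s+\frac12)$ equals
$\mathbf 1_{T>0}$ at $s=0$, and tends to $\mathbf 1_{T>0}$ as $t\to\infty$, locally
uniformly in $s$. This proves the first two claims. For the third, differentiate
at $t=1$, which produces a factor $s$, and then at $s=0$.
\end{proof}

\section{Normalized Fourier coefficients}

\subsection{Global normalization}

Write $\mathbf m(a)$ and $\mathbf n(b)$ for the Levi and unipotent elements of the
Siegel parabolic $P\subset U(r,r)$, and $|\cdot|$ for the norm on $\A_F^\times$.
Let $\Phi_s$ be the function on $U(r,r)(\A)$ which is spherical at finite places,
has scalar weight $(\frac n2,-\frac n2)$ at infinity, and satisfies
$\Phi_s(\mathbf n(b)\mathbf m(a))=|\det a|^{s+r/2}$. Let $E_T(g,s)$ be the Fourier
coefficients of its Eisenstein series for the standard additive character $\psi$.
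For $a_\infty a_\infty^*=y$ we have
\[
E_T^*(y,s)=\Lambda_r(s)\det(y)^{-n/2}e^{2\pi\tr Ty}E_T(\mathbf m(a_\infty),s).
\]
If $T$ is nonsingular, $E_T(1,s)$ unfolds to the product of the Siegel series and
the Archimedean integral, divided by the covolume $|\Delta|^{r(r-1)/4}$ of
$\Herm_r(\Z)$ \cite[\S18]{Sh97}. Translation by $\mathbf m(a)$ replaces $T$ by
$a_v^*Ta_v$ in each local integral, and multiplies the product by
$|\det a|^{-s+r/2}$. So \eqref{eq:siegel}, \eqref{eq:Winf} and the product formula
give
\begin{equation}\label{eq:euler}
\Lambda_r(s)\,|\det a|^{-n/2}e^{2\pi\tr a_\infty^*Ta_\infty}E_T(\mathbf m(a),s)
=\prod_vW_{a_v^*Ta_v}(s)\qquad(a\in\GL_r(\A_F)).
\end{equation}

Take $r=n$. The intertwining operator sends $\Phi_s$ to a multiple of
$\Phi_{-s}$. By the functional equation of Eisenstein series, $E^*(z,-s)/E^*(z,s)$
is thus a function of $s$ alone. As in \cite{C4}, we read it off from a coefficient
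with $T>0$. There it equals $\prod_p\varepsilon(T_p)=(-1)^{n/2}$, by \eqref{eq:FE}
and \eqref{eq:euler}. Hence
\begin{equation}\label{eq:odd}
E^*(z,-s)=-E^*(z,s).
\end{equation}

\subsection{Singular Fourier coefficients}

\begin{proposition}\label{prop:sing}
For $T\in\Herm_n(\Q)$ of rank $m$, we have
\[
E_T^*(y,s)=\by^{s}H(s)-\by^{-s}H(-s),\qquad H(s)=c(s)f_\infty(s)\prod_pf_p(s).
\]
\end{proposition}

\begin{proof}
Write $T=\theta^*T_0\theta$ with $\theta\in\GL_n(F)$ and $T_0=\diag(0,T^\flat)$.
Then $E_T(\mathbf m(a_\infty),s)=E_{T_0}(\mathbf m(\theta a_\infty),s)$. By the
Iwasawa decomposition we may replace $\theta a_\infty$ by
\[
a=a_1\diag(1,a^\flat),\qquad a_1=\begin{pmatrix}a^\#&*\\0&1_m\end{pmatrix}.
\]
Intersecting with $\ker T_0$ shows that $|a^\#|=\by$. Passing to the quotient shows
that $a_v^{\flat*}T^\flat a_v^\flat$ is a Gram matrix of $L_p^\flat$ for $v=p$, and
may be taken to be $T_\infty$ for $v=\infty$. Also $\det y=|\det a|$ and
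$\tr Ty=\tr T_\infty$.

We unfold as in \cite[\S2]{KRal}. The orbits of the unipotent radical on
$P(\Q)\backslash U(n,n)(\Q)$ are indexed by subspaces $U\subset F^n$, with
stabilizers $\{\mathbf n(b):b|_U=0\}$. Such an orbit contributes to $E_{T_0}$ only
if $U$ contains the image of $T_0$. So, with $w_r$ the Weyl element for the last
$r$ coordinates,
\begin{align*}
E_{T_0}(g,s)={}&\int_{\Herm_m(\A)}\Phi_s\big(w_m\mathbf n(\diag(0,b))g\big)\psi(-\tr T^\flat b)\,db\\
&+\int_{\Herm_n(\A)}\Phi_s\big(w_n\mathbf n(b)g\big)\psi(-\tr T_0b)\,db.
\end{align*}
Take $g=\mathbf m(a)$ and move $\mathbf m(a_1)$ to the left. This extracts
$\by^{s+n/2}$ from the first integral. Since $a_1^*T_0a_1=T_0$, it extracts
$\by^{-s+n/2}$ from the second. The restriction of $\Phi_s$ to $U(m,m)$ is the
section $\Phi_{s+1/2}$ of that group, so \eqref{eq:euler} evaluates the first
integral. We obtain
\[
E_T^*(y,s)=\by^sH(s)+\by^{-s}H_1(s),
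\]
where $H$ and $H_1$ depend on $y$ only through $a^\flat$. We can vary $y$ so that
$a^\flat$ stays fixed and $\by$ takes every positive value. Then \eqref{eq:odd}
forces $H_1(s)=-H(-s)$.
\end{proof}

\part{Siegel--Weil}

\section{Setup}\label{sec:setup}

\subsection{The tautological bundle}

A point of $\cM$ consists of an elliptic curve $A_0$ and an abelian scheme $A$,
with $\cO$-actions $\iota$ of signatures $(1,0)$ and $(n-1,1)$, and a compatible
quasi-polarization $\lambda$ of $A$. Here $|\Delta|\lambda$ is a polarization with
kernel $A[\sqrt\Delta]$. Write $\cO=\Z[\tau]$ and $\epsilon=\iota(\tau)-\tau$. The
remaining conditions (wedge and spin) say that $\epsilon\Lie A$ is locally a direct
summand of rank one of $\Lie A$. The module $\Hom_\cO(A_0,A)$ is an integral,
positive definite Hermitian lattice under $(x,x')=x^\dagger x'$.

The Hodge line of $A_0$ is $\Fil A_0=\epsilon H_1^{\rm dR}(A_0)$. The dual
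tautological bundle is
\[
\cE^\vee=\Hom(\Fil A_0,\epsilon\Lie A)\cong\Lie A_0\otimes(\Lie A/\ker\epsilon).
\]
Every $\cO$-linear map $x\colon H_1^{\rm dR}(A_0)\to H_1^{\rm dR}(A)$ induces a
section $s_x$ of $\cE^\vee$. It vanishes exactly where $x$ respects the Hodge
filtrations.

Let $V$ be the Hermitian space of signature $(n-1,1)$ containing a self-dual
lattice, and let $\cD$ be the ball of negative lines in $V_\R$. Then
\begin{equation}\label{eq:unif}
\cM_\C=\coprod_{A_0,\,\cL}\big[(\cO^\times\times U(\cL))\backslash\cD\big].
\end{equation}
Here $A_0$ runs over $h_F$ curves, and $\cL=\Hom_\cO(H_1(A_0,\Z),H_1(A,\Z))$ runs
over the classes of self-dual lattices in $V$. For $x\in V_\R$ with projection
$x_z$ to $z\in\cD$, put $R(x,z)=-(x_z,x_z)$. The metric on $\hE$ is
\[
\|s_x\|^2=4\pi e^\gamma R(x,z),
\]
where $\gamma$ is Euler's constant. Put $\Omega=-c_1(\hE)$.

\subsection{Arithmetic degrees}

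Let $T\in\Herm_n(\Q)$ have rank $m$. The stack $\cZ=\cZ(T)$ classifies points of
$\cM$ with an isometric map $L^\flat\to\Hom_\cO(A_0,A)$. It is empty unless
$L^\flat$ is integral and positive definite. At a point over a field, $A$ is
isogenous to $A_0^m\times B$ for an elliptic curve $B$ with $\cO$-action, so it has
potentially good reduction. Hence $\cZ$ is proper. Its generic fiber is reduced of
dimension zero, by \eqref{eq:unif}. Let $\cZ_H$ be the closure of the generic fiber.

\emph{Vertical part.} Given $p$, choose $x_1,\dots,x_m\in L^\flat$ forming a basis
of $L_p^\flat$. \'Etale locally over $\Z_{(p)}$, the stack $\cZ$ is the
intersection of the special divisors defined by the $x_i$. Take the class of the
derived tensor product of their structure sheaves in the rational Grothendieck
group of coherent sheaves on $\cZ_{(p)}$. Modulo classes of points, it has the form
\begin{equation}\label{eq:class}
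[\sO_{\cZ_H}]+\sum_Cm_C[\sO_C],
\end{equation}
where the $C$ are integral curves in characteristic $p$ \cite{GiS}. Put
$\Int_{V,p}=\sum_Cm_C\deg_{\F_p}(\cE^\vee|_C)\log p$. Degrees on stacks may be
computed by adding level structure prime to $p$ and dividing by the degree of the
cover. All counts and sums over points below are weighted by $1/|\mathrm{Aut}|$.

\emph{Green current.} For $x\neq0$, Kudla's function
$\xi(x)=\int_1^\infty e^{-4\pi uR(x,z)}\,du/u$ satisfies
$dd^c\xi(x)+\delta_{\cD(x)}=\omega(x)$, where $\cD(x)=\{z\perp x\}$ and
\begin{equation}\label{eq:omega}
\omega(x)=\varphi(x)\big(2i\,\partial R\wedge\bar\partial R/R-\Omega\big),
\qquad\varphi(x)=e^{-4\pi R(x,z)}.
\end{equation}
For a linearly independent tuple $\ux\in V_\R^m$, the star product is
\[
\xi(\ux)=\sum_{k=1}^m\omega(x_1)\wedge\dots\wedge\omega(x_{k-1})\,
\xi(x_k)\,\delta_{\cD(x_{k+1},\dots,x_m)}.
\]
An isometric map $L^\flat\to\cL$ sends the basis chosen in
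Section~\ref{ssec:sketch} to a tuple $\ux$ with Gram matrix $T_\infty$. On the
component of \eqref{eq:unif} indexed by $\cL$, put
\begin{equation}\label{eq:g}
g_{T,y}=\sum_{L^\flat\to\cL}
\big(\xi(\ux)\wedge c_1(\hE)-\log\by\cdot\delta_{\cD(\ux)}\big).
\end{equation}

The arithmetic degree in Theorem A(1) is
\begin{equation}\label{eq:deg}
\adeg\,[\widehat\cZ(T)]=\int_{\cM_\C}g_{T,y}+\adeg(\hE|_{\cZ_H})+\sum_p\Int_{V,p}.
\end{equation}
The degree in Theorem A(2) is the same expression for $T=\diag(0,T^\flat)$ and
$y=\diag(1,y^\flat)$, where $\by=1$.

\begin{remark}
Chen describes the coefficient of $\delta_{\cD(\ux)}$ by congruences
\cite[\S2.4]{C2}, \cite[\S9.1]{C4}. For each $\theta$ as in
Proposition~\ref{prop:sing}, it is $-\log y^\#$ modulo $\sum\Q\log\ell$, over the
primes $\ell$ with $\theta\notin\GL_n(\cO_{(\ell)})$. Here
$y^\#=(v^*y^{-1}v)^{-1}$, with $v$ the first column of $\theta^{-1}$. Only those
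primes occur in $y^\#/\by=N\mathfrak a$, so \eqref{eq:g} is his current. The scale
of the metric on $\hE$ is the one that gives his height constant; see
Lemma~\ref{lem:height}.
\end{remark}

\section{Geometric Siegel--Weil}\label{sec:geom}

Assume that $L^\flat$ is integral and has at most one negative eigenvalue. Then
$U=L^\flat\otimes F$ embeds in $V$, uniquely up to $U(V)$, and $U^\perp$ is a line.
For a self-dual lattice $\cL\supset L^\flat$, global or local, write
$M=\cL\cap U$ and $N=\cL\cap U^\perp$. Let $F^1$ be the norm one torus, acting on
$U^\perp$.

\subsection{Local count}

For an integral lattice $M\subset U_p$, put $\kappa(M)=0$ if $t(M)\geq2$, and
otherwise
\[
\kappa(M)=p^{v(M)}\big(1-\eta(p)/p\big)^{t(M)}.
\]

\begin{lemma}\label{lem:glue}
Lattices $M\subset U_p$ and $N\subset U_p^\perp$ arise from a self-dual
$\cL\subset V_p$ if and only if $M$ is integral, $t(M)\le1$, and $v(N)=v(M)$. Given
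such an $M$, the possible $N$ form one orbit of $F^1(\Q_p)$, and each pair $(M,N)$
arises from exactly $e\,\kappa(M)$ lattices.
\end{lemma}

\begin{proof}
The projections of a self-dual $\cL$ are $M^*$ and $N^*$. So these lattices
correspond to isomorphisms $M^*/M\cong N^*/N$ that negate the
$F_p/\mathfrak d^{-1}$-valued forms. This gives necessity. If $t(M)\leq1$, then
$M=M_0\oplus\cO_pu$ with $M_0$ self-dual of rank $n-2$. The plane $M_0^\perp$ is
split, so $U_p^\perp$ contains a vector $u'$ with $(u',u')=-(u,u)$. The lattices
$N$ with $v(N)=v(M)$ are the translates of $\cO_pu'$.

It remains to count the isometries of $M^*/M\cong\cO_p/\mathfrak dp^{v}$, where
$v=v(M)$. For unramified $p$ they are the norm one units modulo $p^v$, and there
are $\kappa(M)$ of them. For ramified $p$ they form the kernel of the norm
$(\cO_p/\mathfrak dp^v)^\times\to(\Z/p^{v+1})^\times$. Its image has index $2$, so
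the kernel has order $2p^v$.
\end{proof}

\begin{lemma}\label{lem:value}
With sums over integral $M\supset L_p^\flat$, we have
$f_p(0)=\sum_M\kappa(M)>0$. If $p$ splits, then
$f_p'(0)=\sum_M\kappa(M)\,v(M)\log p$.
\end{lemma}

\begin{proof}
Put $s=\frac12$ in \eqref{eq:CY}; the factor with $i=1$ vanishes. The resulting sum
is positive because a maximal integral lattice of odd rank has $t\leq1$.

Let $p$ split, and take $L=L_p^\flat\oplus\cO_px$ with $x\in U_p^\perp$ as in
Lemma~\ref{lem:rec}. By \eqref{eq:CY}, $W_L(0)$ counts the self-dual lattices
containing $L$. As $\cO_p=\Z_p\times\Z_p$, exactly $b-v(M)+1$ lattices $N$ with
$v(N)=v(M)$ contain $x$. Hence $W_L(0)=\sum_M\kappa(M)(b+1-v(M))$. Now compare with
\eqref{eq:splitW}.
\end{proof}

\subsection{Global count}

\begin{proposition}\label{prop:mass}
The weighted number of triples $(A_0,\cL,L^\flat\to\cL)$ is $\mu$. If $p$ splits,
the weighted sum of $v(M_p)\log p$ over these triples is $\mu f_p'(0)/f_p(0)$. In
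particular, $\deg\cZ_\C=\mu$ when $L^\flat$ is positive definite.
\end{proposition}

\begin{proof}
The curves $A_0$ contribute $h_F/w_F$. By Witt's theorem it remains to count
self-dual lattices $\cL\supset L^\flat$ in $V$ modulo $F^1(\Q)$. Fix an $M$ that
occurs. By Lemma~\ref{lem:glue}, the lattices $N$ form one orbit of $F^1(\A_f)$. By
genus theory this orbit has $h_F/2^{o-1}$ classes, where $o$ is the number of
ramified primes, and each class has $w_F$ automorphisms. Each $N$ comes from
$2^o\prod_p\kappa(M_p)$ lattices. So the triples with a given $M$ have total weight
$2(h_F/w_F)^2\prod_p\kappa(M_p)$. Sum over $M$ and apply Lemma~\ref{lem:value}.
\end{proof}

\section{Green currents}\label{sec:arch}

In this section $T\in\Herm_m(\R)$ is nonsingular. If $\ux\in V_\R^m$ has Gram
matrix $T$, put
\[
I(T)=\int_\cD\xi(\ux)\wedge c_1(\hE),\qquad
J_u(T)=\int_\cD\Theta_u(\ux),\qquad
\Theta_u(\ux)=\bigwedge_{k=1}^m\big(\omega(x_k)+u\,\varphi(x_k)\Omega\big),
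\]
where $u$ is a variable. These depend only on $T$, by Witt's theorem. If $T$ has
two or more negative eigenvalues, there is no such $\ux$, and we put $I=J_u=0$.

\subsection{Scaling}

\begin{lemma}\label{lem:scale}
The integrals converge absolutely and are continuous in $T$. We have $J_0(T)=1$
for $T>0$. Locally uniformly in $T$,
\[
\frac d{dt}\Big|_{t=1}I(tT)=\frac d{du}\Big|_{u=0}J_u(T),\qquad
\lim_{t\to\infty}I(tT)=0.
\]
\end{lemma}

\begin{proof}
Identify $\cD$ with the unit ball in $\C^m$ and put $\rho=1-|z|^2$. Then
$R_k:=R(x_k,z)=|\ell_k(z)|^2/\rho$ with $\ell_k$ affine linear. The line
$\ux^\perp$ is not isotropic. If $T>0$ we take it as the origin, and then
$\sum R_k\gg|z|^2/\rho$. Otherwise it lies outside the closed ball, and
$\sum R_k\gg1/\rho$.

For $t\geq1$, the coefficients of $\omega(\sqrt t\,x_k)$ are
$O(t\rho^{-3}e^{-4\pi tR_k})$, and
$\xi(\sqrt t\,x_k)\leq e^{-4\pi tR_k}\log(1+|\ell_k|^{-2})$. So the $k$-th term of
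$I(tT)$ is at most a constant times
\[
t^{k-1}\int_{\cD(x_{k+1},\dots,x_m)}\rho^{-3m}e^{-4\pi t\sum R_i}
\log(1+|\ell_k|^{-2})\,dz,
\]
an integral over a ball of complex dimension $k$ (or over the empty set). This is
$O(t^{-1}\log 2t)$ if $T>0$, and exponentially small otherwise. The bounds are
locally uniform in $\ux$.

All these integrands, and their $t$-derivatives, contain a factor that decays
faster than any power of $\rho$. So we may differentiate under the integral, and
apply Green's equation after cutting off near the boundary. The equation for
$\xi(\ux)$ gives $J_0(T)=\deg\cD(\ux)=1$ for $T>0$.

At $t=1$, the derivatives of $\xi(\sqrt t\,x)$ and $\omega(\sqrt t\,x)$ are
$-\varphi(x)$ and $-dd^c\varphi(x)$. Let subscripts $<k$ and $>k$ refer to the
tuples $(x_1,\dots,x_{k-1})$ and $(x_{k+1},\dots,x_m)$. The derivative of
$\xi(\sqrt t\,\ux)$ is then
\[
-\sum_k\omega_{<k}\wedge\big(\varphi(x_k)\delta_{>k}+dd^c\varphi(x_k)\wedge\xi_{>k}\big).
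\]
Since $dd^c\xi_{>k}+\delta_{>k}=\omega_{>k}$, its integral against $-\Omega$ is
$\sum_k\int\varphi(x_k)\,\omega_{<k}\wedge\omega_{>k}\wedge\Omega$. This is the
derivative of $J_u$ at $0$. Finally, $J_u$ is continuous by dominated convergence,
and integrating over $t\in[1,\infty)$ shows that $I$ is continuous too.
\end{proof}

\subsection{A Gaussian integral}

\begin{lemma}\label{lem:gauss}
As distributions on $\{\det T\neq0\}$,
\[
|\det T|\,e^{-2\pi\tr T}J_u(T)
=C_m(n)\,\cF\big[\det(Z)^{-n}\det\big(1+uZ(2-Z)^{-1}\big)\big](T).
\]
\end{lemma}

\begin{proof}
Write $\ux$ as an $m\times m$ matrix $x_+$ of positive coordinates above a row
$x_-$ of negative coordinates. At the origin of $\cD$ we have
$\Omega=\frac i{2\pi}\sum dz_j\wedge d\bar z_j$, and \eqref{eq:omega} reads
$\omega(x_k)=\varphi(x_k)(2i\,d\ell_k\wedge d\bar\ell_k-\Omega)$. Expanding the
product gives $e^{-2\pi\tr(\ux,\ux)}\Theta_u(\ux)=\phi_u(\ux)\,\Omega^m$ there, with
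\[
\phi_u(\ux)=e^{-2\pi(|x_+|^2+|x_-|^2)}
\sum_{k=0}^m(u-1)^{m-k}\frac{(m-k)!}{m!}\,\sigma_k(4\pi x_+^*x_+).
\]
Here $\sigma_k$ is the sum of the principal $k\times k$ minors.

Multiplying by $e^{2\pi i\tr b(\ux,\ux)}$ turns the exponential into a Gaussian
with matrix $2\pi Z$ in each row of $x_+$, and with matrix $2\pi(2-Z)$ in $x_-$. By
the Cauchy--Binet formula, the mean of $\sigma_k(4\pi x_+^*x_+)$ for this Gaussian
is $\frac{m!}{(m-k)!}\sigma_k(2Z^{-1})$. So, for a suitably scaled Lebesgue measure,
\begin{equation}\label{eq:gaussian}
\begin{aligned}
\int_{V_\R^m}\phi_u(\ux)\,e^{2\pi i\tr b(\ux,\ux)}\,d\ux
&=\det(Z)^{-m}\det(2-Z)^{-1}\det(2Z^{-1}+u-1)\\
&=\det(Z)^{-n}\det\big(1+uZ(2-Z)^{-1}\big).
\end{aligned}
\end{equation}

The fibers of $\ux\mapsto T=(\ux,\ux)$ over nonsingular $T$ are orbits of
$U(V_\R)$. Equivariance under $\GL_m(\C)$ gives $d\ux=K\,|\det T|\,dg\,dT$, with $K$
constant on each of the two possible signatures. To compare the two constants,
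take $\ux$ to be the first $m$ vectors of an orthogonal basis with norms $\pm1$. A
tangent vector is an $n\times m$ matrix $X$, and
$dT_{ij}=\pm X_{ij}\pm\overline{X_{ji}}$. The measure on the orbit is, up to a fixed
factor, Lebesgue measure in the $X_{ij}$ with $i>j$ and the
$\operatorname{Im}X_{ii}$. The absolute value of the Jacobian does not depend on
the signs, so the constants agree.

The orbital integral of $\phi_u$ is a fixed multiple of $e^{-2\pi\tr T}J_u(T)$. So
Fourier inversion of \eqref{eq:gaussian} proves the lemma up to one constant. To
find it, take $u=0$ and $T>0$, and use $J_0(T)=1$ and \eqref{eq:gamma}.
\end{proof}

\begin{proposition}\label{prop:arch}
We have $I(T)=-W_T'(\frac12)$.
\end{proposition}

\begin{proof}
Compare the coefficient of $u$ in Lemma~\ref{lem:gauss} with
Lemma~\ref{lem:archW}. By Lemma~\ref{lem:scale}, the continuous function $I+G$ has
radial derivative zero as a distribution. So $(I+G)(tT)$ is independent of $t$. It
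tends weakly to $0$ as $t\to\infty$, and hence vanishes.
\end{proof}

\section{Heights}\label{sec:heights}

Assume that $L^\flat$ is integral and positive definite.

\subsection{Local decomposition}

Let $z\in\cZ(\overline\Q)$. Extend it over the integers of a large number field. The
orthogonal complement of the image of $L^\flat$ in the generic fiber of $A$ is an
elliptic curve $B$ with $\cO$-action of signature $(0,1)$. It has good reduction,
and the inclusion extends to $j\colon B\to A$. Write $j^*\lambda=\nu\lambda_B$, with
$\lambda_B$ principal and $\nu\in\Q_{>0}$. Since $\epsilon\Lie A$ is saturated,
$\Lie(j)$ induces a generic isomorphism of line bundles
\[
j_*\colon\Hom(\Fil A_0,\Lie B)\longrightarrow z^*\cE^\vee.
\]
For each $p$ fix $\overline\Q\subset\overline\Q_p$, with $v_p(p)=1$, and put
\[
\hgt_p(z)=v_p(j_*)-\tfrac12v_p(\nu),\qquad
\Int_p=\Int_{V,p}+\sum_{z\in\cZ(\overline\Q)}\hgt_p(z)\log p.
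\]
The sum includes the points over both embeddings of $F$, so its total weight is
$2\mu$.

\begin{lemma}\label{lem:height}
We have
\[
\adeg(\hE|_{\cZ_H})+\sum_p\Int_{V,p}=-\mu\,\frac{c'(0)}{c(0)}+\sum_p\Int_p.
\]
\end{lemma}

\begin{proof}
Normalize arithmetic degrees by the degree of the number field. Let $E$ have CM by
$\cO$. For the metric $\frac1{2\pi}|\int\omega\wedge\bar\omega|$ on differentials,
the Chowla--Selberg formula \cite[\S1]{Del} gives its Faltings height as
\[
h_{\rm Fal}=\frac12\frac{L'(1,\eta)}{L(1,\eta)}-\frac\gamma2
+\frac14\log|\Delta|-\frac12\log2\pi.
\]
Metrize $\Fil E$ and $\Lie E$ by $|\langle v,\bar v\rangle|$, using the Betti
intersection form. Then $\Lie E$ has degree $-h_{\rm Fal}+\frac12\log2\pi$. The de
Rham pairing is $2\pi i\langle\,,\rangle$, so $\Fil E\otimes\Lie E$ has degree
$\log2\pi$. Thus $\Hom(\Fil A_0,\Lie B)$ has degree $-2h_{\rm Fal}$.

An $F$-linear map $x\colon H_1(A_0,\Q)\to H_1(B,\Q)$ scales the intersection form
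by $(x,x)$, so its section has square norm $|(x,x)|$. The vector $jx\in V$ lies in
the negative line $z$, so $R(jx,z)=\nu|(x,x)|$. Hence $j_*$ multiplies square norms
by $4\pi e^\gamma\nu$. The degree of $z^*\hE$ is therefore
\[
h^{\rm CM}:=-2h_{\rm Fal}-\tfrac12\log(4\pi e^\gamma)
\]
plus the average of $\sum_p\hgt_p\log p$ over the conjugates of $z$. By
\eqref{eq:c}, $2h^{\rm CM}=-c'(0)/c(0)$. Now sum over $z$.
\end{proof}

\begin{proposition}\label{prop:finite}
Suppose that $2$ splits in $F$. Then $\Int_p=-\mu f_p'(0)/f_p(0)$ for every $p$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Split primes}

Work over a prime $\mathfrak p\mid p$ of $F$, and put $X=A[\bar{\mathfrak p}^\infty]$.
Then $\epsilon\Lie A=\Lie X$. The group $A_0[\bar{\mathfrak p}^\infty]$ is \'etale
and $B[\bar{\mathfrak p}^\infty]$ is multiplicative. So along $\cZ$ the connected
part $X^0$ has height one.

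At a point of $\cZ(\overline\F_p)$, Serre--Tate theory identifies the deformation
space of $(A_0,A)$ with the formal torus $\Hom(T_pX^{\text{\'et}},X^0)$. The map
from $L^\flat$ lifts exactly where the homomorphism kills a certain subgroup of
finite index in $T_pX^{\text{\'et}}$. This locus is finite over the base. So the
special fiber of $\cZ$ contains no curves, and $\Int_{V,p}=0$.

Let $z\in\cZ(\overline\Q)$. The isogeny $B[\bar{\mathfrak p}^\infty]\to X^0$ is
injective on generic fibers, so it is an isomorphism. Thus $v_p(j_*)=0$. Over $\C$
we have $N=\Hom_\cO(H_1(A_0,\Z),H_1(B,\Z))$, so $v_p(\nu)=v(N_p)=v(M_p)$. It follows
that
\[
\Int_p=-\sum_{z\in\cZ_\C}v(M_p)\log p,
\]
which is $-\mu f_p'(0)/f_p(0)$ by Proposition~\ref{prop:mass}.

\subsection{Nonsplit primes}

Now $p$ is odd. Let $q=p^{2/e}$ be the residue cardinality of $\cO_p$, and let
$\breve\cO$ be the completed maximal unramified extension of $\cO_p$. Let
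$\cN/\breve\cO$ be the Rapoport--Zink space of a supersingular point of $\cM$. Its
space $\mathbb V$ of special quasi-homomorphisms has dimension $n$ and
$\varepsilon=-1$. For $0\neq x\in\mathbb V$, the locus $\cZ(x)\subset\cN$ where $x$
is a homomorphism is a Cartier divisor \cite[Proposition 3.5]{KR11},
\cite[\S2]{LL}.

\begin{theorem}[{Li--Zhang \cite[Theorem 1.2.1]{LZ}, Li--Liu
\cite[Theorem 2.7]{LL}}]\label{thm:KR}
If a basis $x_1,\dots,x_n$ of $\mathbb V$ spans the lattice $L$, then
\[
\chi\big(\cN,\sO_{\cZ(x_1)}\otimes^{\mathbb L}\dots\otimes^{\mathbb L}
\sO_{\cZ(x_n)}\big)\log q=W_L'(0).
\]
\end{theorem}

Those papers write $W_L'(0)/\log q$ as $\partial\mathrm{Den}(L)$. It is minus the
derivative of $\Den(s,L)$ in the variable $q^{-s}$, at $s=0$.

We use Grothendieck--Messing theory \cite{Me} in the following form. Let $S$ be a
scheme over $\cN$, and let $S_0\subset S$ be defined by an ideal with nilpotent
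divided powers. If $x$ is a homomorphism over $S_0$, it acts on de Rham homology
over $S$, and so gives a section $s_x$ of $\cE^\vee$ on $S$. Then $x$ lifts to $S$
if and only if $s_x=0$. The same holds with $B$ in place of $A$, and the
obstruction is compatible with composition and base change.

\begin{lemma}\label{lem:key}
Let $x\in\mathbb V$ and $b=v_p((x,x))<\infty$.
\begin{enumerate}
\item If $C\subset\cZ(x)$ is a proper curve over $\overline\F_p$, then
$\chi(\sO_C\otimes^{\mathbb L}\sO_{\cZ(x)})=\deg\cE^\vee|_C$.
\item Let $z\in\cZ(\overline\Q)$. View it as a point of $\cN$ over the integers $S$
of a finite extension of $\breve\cO[1/p]$, so that $L_p^\flat\subset\mathbb V$. If
$x\perp L_p^\flat$ and $b$ is large, then the ideal of $z^*\cZ(x)$ in $S$ has
valuation
\[
\hgt_p(z)+\tfrac12(b+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathscr I$ be the ideal of $\cZ(x)$. On the square-zero thickening
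$V(\mathscr I^2)$, the section $s_x$ has zero scheme $\cZ(x)$. It therefore gives a
surjection of line bundles $\cE|_{\cZ(x)}\to\mathscr I/\mathscr I^2$, which must be
an isomorphism. The Euler characteristic is $-\deg\mathscr I|_C=\deg\cE^\vee|_C$.

(2) The isogeny $A_0^m\times B\to A$ is an orthogonal decomposition. Since
$x\perp L_p^\flat$, we can write $x=j\circ x_B$ over $S/p$, for a quasi-homomorphism
$x_B\colon A_0[p^\infty]\to B[p^\infty]$. Its degree has valuation
$b_B=b-v_p(\nu)$. For large $b$, both $x$ and $x_B$ are homomorphisms over $S/p$.
The divided powers on $pS$ are topologically nilpotent, as $p>2$. So $s_x$ and
$s_{x_B}$ are defined over $S$, and they cut out the loci where $x$ and $x_B$ lift.
By functoriality,
\[
s_x=j_*s_{x_B}.
\]

After conjugating its $\cO_p$-action, $B[p^\infty]$ is isomorphic to the canonical
lifting $A_0[p^\infty]$. So $x_B$ is a conjugate-linear element of the maximal
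quaternion order $\cO_D$, with reduced norm of valuation $b_B$. Let $\varpi$ be a
uniformizer of $\cO_p$. By Gross's theorem \cite[Proposition 3.3]{Gr}, the
endomorphism ring of the canonical lifting modulo $\varpi^k$ is
$\cO_p+\varpi^{k-1}\cO_D$. Now $\cO_D=\cO_p\oplus\cO_p\Pi$, where $\Pi$ is
conjugate-linear with reduced norm of valuation $2-e$. So $x_B$ lifts modulo
$\varpi^k$ exactly for $k\leq e(b_B+1)/2$. That is, $v_p(s_{x_B})=(b_B+1)/2$. Hence
\[
v_p(s_x)=v_p(j_*)+\tfrac12\big(b-v_p(\nu)+1\big).\qedhere
\]
\end{proof}

We can now finish the proof of Proposition~\ref{prop:finite}. Add a neat level
structure prime to $p$ on $A_0$ and $A$. This gives a proper scheme $\cZ'$ over
$\breve\cO$, finite \'etale of some degree $d$ over $\cZ_{\breve\cO}$. Its special
fiber maps to the supersingular locus, because $A\sim A_0^m\times B$.

Apply Rapoport--Zink uniformization \cite[Theorem 6.30]{RZ}, as in
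\cite[\S6]{KR14}. The formal completion of $\cZ'$ is a disjoint union of formal
schemes $\cZ(x_1)\cap\dots\cap\cZ(x_m)\subset\cN$, where the $x_i$ span a copy of
$L_p^\flat$. No quotient occurs: the stabilizer of such a tuple in the uniformizing
group is discrete in a compact torus, so it is finite, and then trivial by neatness.
Let $k$ be the number of pieces. It is finite because $\cZ'$ is proper.

On each piece choose $x\perp x_1,\dots,x_m$, with the same value of $(x,x)$ on all
pieces. Take $b$ so large that $\cZ(x)$ contains the finitely many curves in
\eqref{eq:class}, and that Lemma~\ref{lem:key}(2) applies to every point of the
generic fiber. The map $\mathscr G\mapsto\chi(\mathscr G\otimes^{\mathbb L}\sO_{\cZ(x)})$,
summed over the pieces, is additive on coherent sheaves on $\cZ'$. It vanishes on
sheaves of finite length. We evaluate it on the class \eqref{eq:class} and multiply
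by $\log q$.

By Lemma~\ref{lem:key}(1), the curves contribute $d\Int_{V,p}$. The horizontal part
may be replaced by its normalization. Its contribution is then $e\log q=2\log p$
times the sum of the valuations in Lemma~\ref{lem:key}(2), over the $d\mu$
geometric points of the generic fiber of $\cZ'$. The two embeddings of $F$ into
$\overline\Q_p$ are conjugate, so they contribute equally to $\Int_p$. Comparing the
total with Theorem~\ref{thm:KR} and \eqref{eq:nonsplitW} gives
\begin{equation}\label{eq:compare}
d\,\big[(b+1)\mu\log p+\Int_p\big]=ke\,\big[(b+1)f_p(0)\log p-f_p'(0)\big].
\end{equation}
This holds for infinitely many $b$. Hence $d\mu=kef_p(0)$ and
$d\Int_p=-kef_p'(0)$. Dividing proves Proposition~\ref{prop:finite}. \qed

\section{Arithmetic Siegel--Weil}\label{sec:main}

\begin{proof}[Proof of Theorem A]
Consider part (1). If $L^\flat$ is not integral, then some $f_p$ is identically
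zero, $\cZ$ is empty, and $g_{T,y}=0$. Both sides vanish, so assume that $L^\flat$
is integral.

(\emph{Step 1: The derivative.}) By Proposition~\ref{prop:sing},
$c(0)=-h_F/w_F$, and \eqref{eq:f},
\begin{equation}\label{eq:final}
\begin{aligned}
\frac{h_F}{w_F}\frac d{ds}\Big|_{s=0}E_T^*(y,s)
={}&-\mu\big(f_\infty'(0)+f_\infty(0)\log\by\big)\\
&-\mu f_\infty(0)\Big(\frac{c'(0)}{c(0)}+\sum_p\frac{f_p'(0)}{f_p(0)}\Big).
\end{aligned}
\end{equation}
The sum is finite, since $f_p=1$ for almost all $p$. By Lemma~\ref{lem:archW},
$f_\infty(0)$ is $1$ if $L^\flat$ is positive definite and $0$ otherwise.

(\emph{Step 2: The Green current.}) Suppose that $L^\flat$ has at most one negative
eigenvalue. Then $\deg\cD(\ux)=f_\infty(0)$. Unfolding \eqref{eq:g} with
Proposition~\ref{prop:mass} gives
\[
\int_{\cM_\C}g_{T,y}=\mu\big(I(T_\infty)-f_\infty(0)\log\by\big).
\]
For the other signatures both sides of this equation are zero. By
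Proposition~\ref{prop:arch}, the integral equals the first line on the right of
\eqref{eq:final}.

(\emph{Step 3: The cycle.}) If $L^\flat$ is not positive definite, then $\cZ$ is
empty and the second line of \eqref{eq:final} is zero. Otherwise that line equals
the sum of the last two terms of \eqref{eq:deg}, by Lemma~\ref{lem:height} and
Proposition~\ref{prop:finite}. This proves (1).

(\emph{Step 4: Part (2).}) Take $T=\diag(0,T^\flat)$ and $y=\diag(1,y^\flat)$. Then
$\by=1$, and $H(s)=c(s)E^*_{T^\flat}(y^\flat,s+\frac12)$ by \eqref{eq:euler}. The
derivative of $E_T^*(y,s)=H(s)-H(-s)$ at $0$ is $2H'(0)$, so (2) follows from (1).
\end{proof}

\begin{thebibliography}{KRal}

\bibitem[BHY]{BHY} J. H. Bruinier, B. Howard, T. Yang, \emph{Heights of
Kudla--Rapoport divisors and derivatives of $L$-functions}, Invent. Math. 201 (2015).

\bibitem[C1]{C1} R. C. Chen, \emph{Co-rank 1 Arithmetic Siegel--Weil I: Local
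non-Archimedean}, arXiv:2405.01426.

\bibitem[C2]{C2} R. C. Chen, \emph{Co-rank 1 Arithmetic Siegel--Weil II: Local
Archimedean}, arXiv:2405.01427.

\bibitem[C3]{C3} R. C. Chen, \emph{Co-rank 1 Arithmetic Siegel--Weil III: Geometric
local-to-global}, arXiv:2405.01428.

\bibitem[C4]{C4} R. C. Chen, \emph{Co-rank 1 Arithmetic Siegel--Weil IV: Analytic
local-to-global}, arXiv:2405.01429.

\bibitem[CZ]{CZ} R. C. Chen, B. Zhu, \emph{Arithmetic Siegel--Weil formula on the
product of modular curves}, arXiv:2610.20575.

\bibitem[Del]{Del} P. Deligne, \emph{Preuve des conjectures de Tate et de
Shafarevitch}, Ast\'erisque 121--122 (1985).

\bibitem[FYZ]{FYZ} T. Feng, Z. Yun, W. Zhang, \emph{Higher Siegel--Weil formula for
unitary groups: the non-singular terms}, Invent. Math. 235 (2024).

\bibitem[GS]{GS} L. E. Garcia, S. Sankaran, \emph{Green forms and the arithmetic
Siegel--Weil formula}, Invent. Math. 215 (2019).

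\bibitem[GiS]{GiS} H. Gillet, C. Soul\'e, \emph{Intersection theory using Adams
operations}, Invent. Math. 90 (1987).

\bibitem[Gr]{Gr} B. H. Gross, \emph{On canonical and quasi-canonical liftings},
Invent. Math. 84 (1986).

\bibitem[Ik]{Ik} T. Ikeda, \emph{On the lifting of Hermitian modular forms}, Compos.
Math. 144 (2008).

\bibitem[Kat]{Kat} H. Katsurada, \emph{An explicit formula for Siegel series}, Amer.
J. Math. 121 (1999).

\bibitem[KRal]{KRal} S. Kudla, S. Rallis, \emph{On the Weil--Siegel formula}, J.
Reine Angew. Math. 387 (1988).

\bibitem[KR11]{KR11} S. Kudla, M. Rapoport, \emph{Special cycles on unitary Shimura
varieties I. Unramified local theory}, Invent. Math. 184 (2011).

\bibitem[KR14]{KR14} S. Kudla, M. Rapoport, \emph{Special cycles on unitary Shimura
varieties II: Global theory}, J. Reine Angew. Math. 697 (2014).

\bibitem[LL]{LL} C. Li, Y. Liu, \emph{Chow groups and $L$-derivatives of automorphic
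motives for unitary groups, II}, Forum Math. Pi 10 (2022).

\bibitem[LZ]{LZ} C. Li, W. Zhang, \emph{Kudla--Rapoport cycles and derivatives of
local densities}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Liu]{Liu} Y. Liu, \emph{Arithmetic theta lifting and $L$-derivatives for
unitary groups, I}, Algebra Number Theory 5 (2011).

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups},
Lecture Notes in Math. 264, Springer, 1972.

\bibitem[RSZ]{RSZ} M. Rapoport, B. Smithling, W. Zhang, \emph{On Shimura varieties
for unitary groups}, Pure Appl. Math. Q. 17 (2021).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Stud. 141, Princeton, 1996.

\bibitem[Sh82]{Sh82} G. Shimura, \emph{Confluent hypergeometric functions on tube
domains}, Math. Ann. 260 (1982).

\bibitem[Sh97]{Sh97} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS
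Regional Conf. Ser. in Math. 93, AMS, 1997.

\end{thebibliography}
\end{document}
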